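\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[margin=1.1in]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\Boh}{\mathcal O}
\newcommand{\db}{\bar\partial}
\newcommand{\T}{\mathcal T}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{rhp}[theorem]{RH problem}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\alph*)}}

\title[Uniform Painlev\'e asymptotics for the mKdV hierarchy]{Uniform higher order Painlev\'e asymptotics\\ for the mKdV hierarchy on the whole line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the $n$-th member of the defocusing modified Korteweg--de Vries hierarchy with initial data satisfying only $(1+|x|)^Nu_0\in L^2(\R)$. For every $n$ and $N$ we obtain an $N$-term long-time expansion that is uniform in $x\in\R$, so it covers the self-similarity, transition and oscillatory regions together. Every term is given by a finite recursion in terms of the generalized Ablowitz--Segur solution of the Painlev\'e II hierarchy. The remainder is $\Boh(h^{N+1/2})$, where $h$ is the local dispersive decay rate, and this bound is optimal throughout these regions. In the self-similarity region we obtain all the higher coefficients without assuming that the reflection coefficient vanishes at the origin.
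\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

Deift and Zhou \cite{DZ93} developed the nonlinear steepest descent method for Riemann--Hilbert (RH) problems on the example of the modified Korteweg--de Vries (mKdV) equation
\begin{equation}\label{mkdv}
u_t-6u^2u_x+u_{xxx}=0
\end{equation}
with Schwartz initial data. They describe the solution for large $t$ region by region. It is a modulated wave when $x/t$ is negative and of order one, it is governed by an Ablowitz--Segur solution of the Painlev\'e II equation when $|x|\le Ct^{1/3}$, and transition regions are needed in between. Expansions to all orders were later obtained in the first region by Deift and Zhou \cite{DZ94} and in the second by Charlier and Lenells \cite{CL}.

Equation \eqref{mkdv} is the case $n=1$ of the mKdV hierarchy
\begin{equation}\label{hier}
u_t+\partial_x(\partial_x+2u)\mathcal L_n[u_x-u^2]=0,\qquad u(x,0)=u_0(x)\in\R,
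\end{equation}
where $\mathcal L_0[g]=\frac12$, $\partial_x\mathcal L_{j+1}[g]=(\partial_x^3+4g\partial_x+2g_x)\mathcal L_j[g]$ and $\mathcal L_j[0]=0$ for $j\ge1$. The work closest to ours is that of Huang and Zhang \cite{HZ}. For Schwartz data and $|x|\le Ct^{1/(2n+1)}$, they proved that the solution of \eqref{hier} has a full expansion in powers of $t^{-1/(2n+1)}$. They identified the first coefficient with a solution of the Painlev\'e II hierarchy, and they computed the next two when the reflection coefficient vanishes at the origin.

For data in weighted Sobolev spaces, the leading term was found by Chen and Liu \cite{ChL} for $n=1$, by Liu, Chen and Guo \cite{LCG} for $n=2$, and by Wang and Ma \cite{WM} for all $n$. The errors in \cite{ChL,WM} are $\Boh(t^{-3/4})$ along oscillatory rays and $\Boh(t^{-3/(4n+2)})$ in the self-similarity region. Okamoto \cite{Ok} treated the leading term for small data without using integrability. Higher order asymptotics under finite decay assumptions have been studied for the nonlinear Schr\"odinger equation in \cite{LY,JS}.

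We extend the expansion of \cite{HZ} to all $x\in\R$, replace the Schwartz class by one weighted $L^2$ condition, compute every term, and determine the sharp size of the remainder.

\subsection{Main results}
Throughout the paper,
\[
\tau=((2n+1)t)^{\frac1{2n+1}},\qquad y=(-1)^{n+1}\frac x\tau,\qquad \theta(z)=yz+\frac{z^{2n+1}}{2n+1}.
\]
The $n$-th member of the Painlev\'e II hierarchy, $(\partial_x+2q)\mathcal L_n[q_x-q^2]=xq$, has a family of real solutions $q_{\mathrm{AS},n}(x;\rho)$, $-1<\rho<1$, without real poles. These are the generalized Ablowitz--Segur solutions \cite{CCG,HZ}; their RH characterization is recalled in Section \ref{s:PII}. We write
\[
Q(y;\rho):=q_{\mathrm{AS},n}((-1)^{n+1}y;\rho)=\rho A(y,\rho^2).
\]
The function $A(y,\kappa)$ is analytic, and $A(y,0)=\Ai_{2n+1}(y):=\frac1{2\pi}\int_\R e^{i\theta(z)}dz$. For parameters $a,b$, let $\Phi=I+\sum_{j\ge1}\Phi_j(y,a,b)z^{-j}$ be the formal series determined by
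\begin{equation}\label{Phi}
\Phi_y+\frac{iz}2[\sigma_3,\Phi]=A(y,ab)\begin{pmatrix}0&b\\a&0\end{pmatrix}\Phi,\qquad \lim_{y\to+\infty}\Phi_j=0 .
\end{equation}
By Lemma \ref{l:Phi}, the entries of $\Phi_j$ are polynomials in $y,a,b$, $A(y,ab)$ and its $y$-derivatives.

Let $u_0\in L^{2,N}:=L^2(\R,(1+x^2)^Ndx)$, $N\in\N$, and put $\tilde u_0(X)=u_0((-1)^{n+1}X)$. The reflection coefficient is $r(k)=\psi_2(+\infty)/\psi_1(+\infty)$, where
\[
\psi_1'=\tilde u_0e^{ikX}\psi_2,\qquad \psi_2'=\tilde u_0e^{-ikX}\psi_1,\qquad (\psi_1,\psi_2)(-\infty)=(1,0).
\]
It belongs to $H^N(\R)$ and satisfies $\|r\|_\infty<1$, $r(-k)=\overline{r(k)}$ and $r(0)=\tanh\int u_0$. For such data, $u$ denotes the unique continuous extension of the solution map from the Schwartz class; see Section \ref{s:mkdv}.

Fix $Y\ge1$. We distinguish two cases, which together cover all $x\in\R$:
\[
\begin{array}{llllll}
\textbf{Case I}:& y\ge-Y,& z_0=0,& \ell=1,& \Lambda=1,& \varpi(z)=z;\\[3pt]
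\textbf{Case II}:& y<-Y,& z_0=|y|^{\frac1{2n}},& \ell=z_0^{\frac12-n},& \Lambda=1+\ln z_0,& \varpi(z)=z^2-z_0^2.
\end{array}
\]
We call $\pm k_0:=\pm z_0/\tau$ the \emph{nodes}. The small parameter is
\[
h:=\ell/\tau .
\]
Thus $h\asymp t^{-1/(2n+1)}$ in Case I, and $h\asymp(t|x|^{2n-1})^{-1/(4n)}$ in Case II. In particular $h\asymp t^{-1/2}$ along oscillatory rays.

The terms of the expansion are defined in three steps. First, there is a unique rearrangement of formal series
\begin{equation}\label{Fj}
\Phi(z)D(z)^{-\sigma_3}=I+\sum_{j\ge1}F_j(a,b;z),\qquad D(z)=\Big(\frac{z-z_0}{z+z_0}\Big)^{\nu},\quad \nu=\frac{\ln(1-ab)}{2\pi i},
\end{equation}
in which $\varpi^jF_j$ is a polynomial in $z$ of degree less than $\deg\varpi$. Here $D$ is cut along $[-z_0,z_0]$ and $D(\infty)=1$.

Second, for a matrix function $G(a,b)$ and $s\in\R$, put
\begin{equation}\label{sharp}
G^\sharp(s)=e^{\chi(s)\sigma_3}G\big(r(s),\overline{r(s)}\big)e^{-\chi(s)\sigma_3},\qquad
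\chi(s)=\frac1{2\pi i}\int_{-k_0}^{k_0}\frac{f(s')-f(s)}{s'-s}\,ds',
\end{equation}
where $f=\ln(1-|r|^2)$. Let $\mathcal F_j(s)$ be $F_j^\sharp(s)$ evaluated at $z=\tau s$. It has poles of order at most $j$ at the nodes.

Third, starting from $B_0=I$, define $R_p$ and $B_p$ for $1\le p\le N$ by
\begin{equation}\label{rec}
\sum_{j=1}^pB_{p-j}\mathcal F_j=R_p-B_p,
\end{equation}
where the rational function $R_p$ is the sum of the principal parts of the left side at the nodes. The principal part of $g(s)(s-k_*)^{-j}$ is formed with the Taylor polynomial of $g$ of degree $j-1$ at $k_*$. Finally, set
\begin{equation}\label{Up}
U_p(x,t):=-i\lim_{k\to\infty}k\,(R_p(k))_{21}.
\end{equation}
Of the derivatives of $r$ and $\chi$, the term $U_p$ involves only those of order at most $p-1$ at the nodes.

\begin{theorem}\label{t:main}
Let $n,N\in\N$, $Y\ge1$, $C_0>0$ and $0<\rho_0<1$. There are constants $C$ and $t_0$, depending only on these numbers, with the following property. If $u_0\in L^{2,N}$ and
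\begin{equation}\label{bounds}
\|r\|_{H^N}\le C_0,\qquad \|r\|_\infty\le\rho_0,
\end{equation}
then for all $x\in\R$ and $t\ge t_0$,
\begin{equation}\label{main}
\Big|u(x,t)-\sum_{p=1}^NU_p(x,t)\Big|\le Ch^{N+\frac12},
\end{equation}
and $|U_p(x,t)|\le Ch^p\Lambda^{p-1}$ for $1\le p\le N$.

The estimate \eqref{main} is optimal. There is $c>0$ such that, for every $(x,t)$ with $t\ge1$ and $y\le Y$, the left side of \eqref{main} is at least $ch^{N+\frac12}$ for some Schwartz function $u_0$ satisfying \eqref{bounds}.
\end{theorem}

Every $u_0\in L^{2,N}$ satisfies \eqref{bounds} for some $C_0$ and $\rho_0$, so there is no smallness or smoothness assumption. If $u_0\in L^{2,N+1}$, then applying the theorem with $N+1$ improves the right side of \eqref{main} to $Ch^{N+1}\Lambda^N$. In Case I this is the expansion of \cite[Theorem 1.2]{HZ}, now valid on the half-line $y\ge-Y$ and for data in $L^{2,N+1}$. For $N=1$, the bound \eqref{main} interpolates between the two error estimates of \cite{ChL,WM} quoted above. We do not track the additional decay as $y\to+\infty$.

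The next theorem gives the coefficients in the self-similarity region. Primes on $Q$ and $A$ denote $y$-derivatives.

\begin{theorem}\label{t:coef}
In Case I we have $U_p=\tau^{-p}v_p(y)$. With $\rho=r(0)$, the function $v_p$ is a polynomial in $y$, in $r(0),\dots,r^{(p-1)}(0)$, and in finitely many of the functions $\partial_y^\alpha\partial_\kappa^jA(y,\rho^2)$ with $j\le p-1$. If $r(k)=\rho+ir_1k+r_2k^2+o(k^2)$, $\rho\neq0$ and $Q=Q(y;\rho)$, then
\begin{gather*}
v_1=Q,\qquad v_2=\frac{r_1}\rho Q',\\
v_3=\frac{r_1^2}{2\rho^2}Q''-\Big(r_2+\frac{r_1^2}{2\rho}\Big)\Big(\partial_\rho Q'+2Q\,\partial_\rho\!\int_y^\infty Q^2\,dy\Big)' .
\end{gather*}
For $\rho=0$ these formulas hold as limits: $v_1=0$, $v_2=r_1\Ai_{2n+1}'$ and $v_3=-r_2\Ai_{2n+1}''$.
\end{theorem}

The case $\rho=0$ recovers \cite[Theorem 1.3]{HZ}. In Case II the leading term is again built from $Q$, with a slowly varying parameter.

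\begin{theorem}\label{t:lead}
In Case II, let $Q=Q(y;|r(k_0)|)$, with the parameter held fixed in $y$-derivatives and $y$-integrals. Then
\[
U_1=\frac1\tau\Big[Q\cos\vartheta+\frac{Q'+JQ}{z_0}\sin\vartheta\Big],
\]
where
\[
\vartheta=\arg r(k_0)+\frac1\pi\int_{-k_0}^{k_0}\frac{f(s)-f(k_0)}{s-k_0}\,ds,\qquad J=\int_y^\infty Q^2\,dy+\frac{z_0}\pi f(k_0).
\]
\end{theorem}

Several ideas in the proofs are borrowed. The view of the oscillations as a slowly varying similarity solution goes back to formal work of Ablowitz and Segur \cite{AS}. The expansion in powers of $z^2-z_0^2$ is modelled on the linear theory of Chester, Friedman and Ursell \cite{CFU}. Parametrices whose parameters depend on the spectral variable appear, for example, in \cite{KKMST}. The non-analytic Taylor extensions come from the $\db$ method \cite{MM,DMM}, and the $L^2$ bound in Lemma \ref{l:L2} from \cite{DZ03}. The new ingredients are a uniform two-point expansion of the Painlev\'e model (Proposition \ref{p:model}) and a parametrix that uses exactly $N$ derivatives of $r$ (Section \ref{s:final}).

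\subsection{Organization of the paper and notation}
Section \ref{s:prelim} sets up the two RH problems. Section \ref{s:model} analyses the one for the Painlev\'e II hierarchy, and Section \ref{s:m} the one for the mKdV hierarchy. The theorems are proved in Section \ref{s:proofs}. Appendix \ref{s:app} contains the estimates for $\chi$. We use the following notation.

\begin{itemize}
\item $\sigma_1,\sigma_3$ are the Pauli matrices, $\sigma_+=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$ and $\sigma_-=\sigma_+^{T}$.
\item $\mathcal C$ is the Cauchy transform on $\R$. Its boundary values $\mathcal C_\pm$ have norm one on $L^2(\R)$. The solid Cauchy transform is $\T g(z)=\frac1\pi\iint_\C\frac{g(\zeta)}{z-\zeta}\,d^2\zeta$, so that $\db\T g=g$.
\item $g[k_1,\dots,k_j]$ is a divided difference; repeated points are allowed.
\item $\epsilon=1/10$. Unless we say that $x$ and $t$ are fixed, the constants $C,c>0$ depend only on $n,N,Y,C_0,\rho_0$ and the indices involved.
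\end{itemize}

\section{Preliminaries}\label{s:prelim}

\subsection{RH problem for the mKdV hierarchy}\label{s:mkdv}
We use two facts from inverse scattering theory \cite{BC,Zhou}; see also \cite[Section 1]{DZ03}. The map $u_0\mapsto r$ is a homeomorphism from the real functions in $L^{2,N}$ onto
\[
\{r\in H^N:\ \|r\|_\infty<1,\ r(-k)=\overline{r(k)}\},
\]
and it restricts to a bijection between the Schwartz functions in these sets. Let
\[
v(a,b;z)=\begin{pmatrix}1-ab&-be^{-i\theta(z)}\\ ae^{i\theta(z)}&1\end{pmatrix}.
\]

\begin{rhp}\label{rhp:m}\hfill
\begin{enumerate}
\item $m-I$ is the Cauchy transform of a function in $L^2(\R)$.
\item $m_+(k)=m_-(k)\,v(r(k),\overline{r(k)};\tau k)$ for $k\in\R$.
\end{enumerate}
\end{rhp}

Suppose that $u_0$ is a Schwartz function. For fixed $x$ and $t$, the solution $m$ is bounded, continuous up to $\R$, has determinant one, and satisfies $m=I+m_1/k+\Boh(k^{-2})$ at infinity. The solution of \eqref{hier} is
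\begin{equation}\label{recover}
u(x,t)=-i(m_1)_{21}.
\end{equation}
This is the representation in \cite[Section 2.2]{HZ}, written in the variable $k=2\lambda$ and conjugated by a constant diagonal matrix. The reflection coefficient used there is $-ir(2\lambda)$.

\begin{lemma}\label{l:L2}
Let $a,b$ be measurable functions on $\R$ with $|a|,|b|\le\rho_1<1$. For each $g\in L^2(\R)$ there is exactly one $Z\in\mathcal C(L^2)$ with $Z_+=Z_-v+g$. It satisfies
\[
\|Z_\pm\|_2\le C\|g\|_2,\qquad |Z(z)|\le C\|g\|_2|\im z|^{-1/2},
\]
where $C$ depends only on $\rho_1$.
\end{lemma}

\begin{proof}
For a row $(Z_1,Z_2)$ the problem is equivalent to
\[
Z_{1,-}=\mathcal C_-\big(g_1+ae^{i\theta}(Z_{2,+}-g_2)\big),\qquad Z_{2,+}=\mathcal C_+\big(g_2-be^{-i\theta}Z_{1,-}\big).
\]
The right side is a contraction in $(Z_{1,-},Z_{2,+})$ with constant $\rho_1$. The pointwise bound follows from the Cauchy--Schwarz inequality.
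\end{proof}

Applied to $Z=m-I$, these equations and \eqref{recover} give
\begin{equation}\label{uint}
u=\frac1{2\pi}\int_\R re^{i\theta(\tau k)}dk+\frac1{2\pi}\int_\R re^{i\theta(\tau k)}(m_{22,+}-1)\,dk,\qquad \|m_{22,+}-1\|_2\le C\|r\|_\infty\|r\|_2 .
\end{equation}
The first term is the convolution of a rescaled $\Ai_{2n+1}$, which is bounded by van der Corput's lemma, with the inverse Fourier transform of $r$. It is therefore at most $C\tau^{-1}\|r\|_{H^1}$. By Lemma \ref{l:L2}, the second term is continuous in $r\in L^2\cap L^\infty$, uniformly in $x$. Hence, for $t>0$, the map $u_0\mapsto u(\cdot,t)$ has a unique continuous extension $L^{2,1}\to L^\infty(\R)$. This is our definition of the solution for non-Schwartz data.

\subsection{RH problem for the Painlev\'e II hierarchy}\label{s:PII}
Let $\rho_1=(1+\rho_0)/2$ and
\[
\Omega=\{(a,b)\in\C^2:\ |a|,|b|<\rho_1,\ |\re\nu|<\epsilon/4\}.
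\]
This set contains a polydisc of fixed radius about each point $(a,\bar a)$ with $|a|\le\rho_0$. Let $\Upsilon$ consist of the four rays from the origin that make the angle $\frac\pi{4n+2}$ with the real axis, oriented from left to right. Put $W_0=ae^{i\theta}\sigma_-$ for $\im z>0$ and $W_0=be^{-i\theta}\sigma_+$ for $\im z<0$.

\begin{rhp}\label{rhp:P}\hfill
\begin{enumerate}
\item $M^P(z)$ is analytic and bounded in $\C\setminus\Upsilon$.
\item $M^P_+=M^P_-(I\pm W_0)$ on $\Upsilon\cap\{\pm\im z>0\}$.
\item $M^P(z)\to I$ as $z\to\infty$.
\end{enumerate}
\end{rhp}

For $a=b=\rho$, the function $M^P(2\zeta)e^{-i\theta(2\zeta)\sigma_3/2}$ solves the RH problem defining $q_{\mathrm{AS},n}$ in \cite[Section 2.3]{HZ}, and $Q=-i\lim_{z\to\infty}zM^P_{21}$.

Section \ref{s:model} constructs a solution for all $y\in\R$ and $(a,b)\in\Omega$. By Liouville's theorem it is unique and has determinant one. Dividing by it turns the problem with nearby complex parameters into a small norm problem, so $M^P$ is holomorphic in $(y,a,b)$. Since the jumps decay exponentially, $M^P$ has a full expansion at infinity, whose coefficients are
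\begin{equation}\label{mom}
-\frac1{2\pi i}\int_\Upsilon z^{j-1}(M^P_+-M^P_-)\,dz,\qquad j\ge1.
\end{equation}

\begin{lemma}\label{l:Phi}
The expansion of $M^P$ at infinity is the series $\Phi$ in \eqref{Phi}. The entries of $\Phi_j$ are polynomials in $y,a,b$ and $\partial_y^\alpha A(y,ab)$, $\alpha\ge0$.
\end{lemma}

\begin{proof}
Denote the expansion by $\Phi$ for the moment. Conjugation by diagonal unitary matrices, and the symmetry $M^P(a,b;-z)=\sigma_1M^P(b,a;z)\sigma_1$, show that
\[
-i(\Phi_1)_{21}=aA(y,ab),\qquad i(\Phi_1)_{12}=bA(y,ab)
\]
with $A$ holomorphic. Linearizing \eqref{mom} at $a=b=0$ gives $A(y,0)=\Ai_{2n+1}(y)$. The bound for $E_0$ in Proposition \ref{p:model} and dominated convergence in \eqref{mom} give $\Phi_j\to0$ as $y\to+\infty$.

The function $\Psi=M^Pe^{-i\theta\sigma_3/2}$ has constant jumps, so $\Psi_y\Psi^{-1}$ and $\Psi_z\Psi^{-1}$ are polynomials in $z$. The first fact is \eqref{Phi}. The second says that
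\begin{equation}\label{zeq}
\Phi_z=\tfrac i2(\theta'\Sigma)_{<0}\,\Phi,\qquad \Sigma=\Phi\sigma_3\Phi^{-1}=\sigma_3+\sum_{j\ge1}\Sigma_jz^{-j},
\end{equation}
where the subscript selects negative powers of $z$. We have
\[
\Sigma_y=\big[-\tfrac{iz}2\sigma_3+A(a\sigma_-+b\sigma_+),\Sigma\big],\qquad \Sigma^2=I.
\]
The first equation expresses the off-diagonal part of $\Sigma_{j+1}$ through $\Sigma_j$ and $\Sigma_j'$. The second expresses its diagonal part through $\Sigma_1,\dots,\Sigma_j$. Thus each $\Sigma_j$ is a polynomial of the required kind. Since $\Phi_z\Phi^{-1}=\Boh(z^{-2})$, equation \eqref{zeq} expresses $-j\Phi_j$ polynomially through $y$, the coefficients of $\Sigma$, and $\Phi_1,\dots,\Phi_{j-1}$.
\end{proof}

\section{Asymptotic analysis of the RH problem for $M^P$}\label{s:model}

Let $M=M^P(I+W_0)$ in the four sectors between $\Upsilon$ and $\R$, and $M=M^P$ elsewhere. Then $M$ is analytic in $\C\setminus\R$, and $M_+=M_-v(a,b;z)$ on $\R$.

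In this section $z=s+i\eta$, and $d=d(z)$ is the distance from $z$ to $\{\pm z_0\}$. In Case II put
\[
\beta=(\ell/z_0)^\nu,\qquad K=(z_0/\ell)^{\epsilon/4},
\]
and in Case I put $\beta=K=1$. Then $|\beta|^{\pm1}\le K$ on $\Omega$. For a function $G$ on $\Omega$ we define
\[
|G|_\pm=\sup_\Omega|\beta^{\mp\sigma_3}G\beta^{\pm\sigma_3}|,\qquad\text{so that}\qquad |G|_\pm\le K^4|G|_\mp .
\]
These twisted norms are what keeps logarithms out of \eqref{main}. Finally, let
\[
E_j=MD^{-\sigma_3}-I-F_1-\dots-F_j,\qquad
e_j(z)=\begin{cases}(\ell/d)^{j+\epsilon},&d\le\ell,\\ (\ell/d)^{j+1-\epsilon}+(d/\ell)^\epsilon e^{-c|\eta|d/\ell^2},&d>\ell.\end{cases}
\]

\begin{proposition}\label{p:model}
RH problem \ref{rhp:P} is solvable for $y\in\R$ and $(a,b)\in\Omega$. The following statements hold uniformly in $y$.
\begin{enumerate}
\item For $j\ge1$, $F_j$ is a sum of at most $C$ terms
\[
G\prod_{\mu=1}^j\frac{\ell}{z-\varsigma_\mu z_0},\qquad \varsigma_\mu\in\{+,-\},
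\]
where $G$ is holomorphic in $\Omega$, independent of $z$, and $|G|_{\varsigma_1}\le C$.
\item For $j\ge0$, $\eta\ne0$ and $\pm s\ge0$, we have $|E_j(z)|_\pm\le Ce_j(z)$.
\item If $b=\bar a$, then $|M|+|D|+|D|^{-1}\le C$.
\end{enumerate}
\end{proposition}

\subsection{Construction of $M$}
Let $W=W_0$ for $|s|>z_0$. For $|s|<z_0$, let
\[
W=-\frac{be^{-i\theta}}{1-ab}\,\sigma_+\quad(\eta>0),\qquad W=-\frac{ae^{i\theta}}{1-ab}\,\sigma_-\quad(\eta<0).
\]
Since $D_+=(1-ab)D_-$ on $(-z_0,z_0)$, the two triangular factorizations of $v$ give
\begin{equation}\label{fact}
D_+^{\sigma_3}(I+W_+)=D_-^{\sigma_3}(I+W_-)v\qquad\text{on }\R\setminus\{\pm z_0\}.
\end{equation}

If $c_0=c_0(n)>0$ is small, then
\begin{equation}\label{W}
|W|\le Ce^{-c|\eta|d/\ell^2}\qquad\text{for }|\eta|\le2c_0\,d(s).
\end{equation}
Indeed, in Case II we have $|\theta'(s)|\ge d(s)\max(|s|,z_0)^{2n-1}$, while $|\theta''|\le C\max(|s|,z_0)^{2n-1}$ on the segment from $s$ to $z$. So $|\theta'-\theta'(s)|\le\frac12|\theta'(s)|$ on that segment. Hence $\im\theta(z)$ has the sign of $\eta(|s|-z_0)$ and modulus at least $\frac12|\eta|d(s)\ell^{-2}$. In Case I, the same argument applied to $\theta-yz$ gives
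\[
\operatorname{sgn}(\eta)\im\theta\ge|\eta|(\tfrac12s^{2n}-Y)\ge|\eta||z|-C .
\]
We also have
\begin{equation}\label{W0}
|W_0|\le C\qquad\text{for }d\le2\ell .
\end{equation}
This follows from $|\theta'|\le C/\ell$ in Case II and from $y\ge-Y$ in Case I.

The definitions of $D$ and $\Omega$ give
\begin{equation}\label{D}
|D\beta^{\mp1}|+|D\beta^{\mp1}|^{-1}\le C\max(d/\ell,\ell/d)^{\epsilon/4}\qquad\text{for }\pm s\ge0 .
\end{equation}
Moreover, $|D|^{\pm1}\le CK$ if $d\ge\ell$, and $|D|^{\pm1}\le C$ if $d\ge z_0/2$ or $b=\bar a$.

Put $V=1+(\ell/|\eta|)^{1/2}$. For $z_*\in\R$ we have the elementary estimate
\begin{equation}\label{T}
\iint_\C\frac{V(\zeta)\,e^{-c|\zeta-z_*|/\ell}}{\ell\,|z-\zeta|}\,d^2\zeta\le\frac{C\ell}{\ell+|z-z_*|}.
\end{equation}
To see this, scale to $\ell=1$. On the set $|\zeta-z|\le1$, integrate first in $\re\zeta$; this produces a logarithm, which is integrable against $V$.

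Fix a smooth function $\varphi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Define
\[
\phi_1=1-\varphi(d/\ell),\qquad \phi_2=\varphi\Big(\frac{|\eta|}{c_0\,d(s)}\Big),\qquad P=\phi_1D^{\sigma_3}(I+\phi_2W).
\]
By \eqref{fact}, $P_+=P_-v$. On the support of $\nabla\phi_2$ we have $|\eta|\asymp d$ and $|\nabla\phi_2|\le C/d$. So \eqref{W} gives
\begin{equation}\label{cut}
\big|\db[\phi_1(I\pm\phi_2W)]\big|\le C\ell^{-1}e^{-cd/\ell},
\end{equation}
and the left side vanishes for $d<\ell$. By \eqref{T}, $|\T\db P|\le CK\ell/(\ell+d)$. Hence $\T\db P$ has $L^2(\R)$ norm at most $CK\ell^{1/2}$.

Let $Z$ be given by Lemma \ref{l:L2} with $g=(\T\db P)(I-v)$, and \emph{define}
\[
M=P-\T\db P+Z.
\]
This function is analytic off $\R$, satisfies $M_+=M_-v$, and obeys
\begin{equation}\label{crude}
|M-P|\le CK(\ell/|\eta|)^{1/2},\qquad |M|\le CKV .
\end{equation}
The function $M(I-W_0)$ has no jump on $\R$, so it is entire. In particular, $M$ is continuous up to $\R$.

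\subsection{The transformation $M\to S$}
Set
\[
S=\phi_1M(I-\phi_2W)D^{-\sigma_3}.
\]
By \eqref{fact}, $S$ is continuous across $\R$. By \eqref{cut} and \eqref{crude}, $|\db S|\le CK^2V\ell^{-1}e^{-cd/\ell}$. The entire function $S-I-\T\db S$ is $\Boh(K^2V)$, so it is bounded by the mean value property on unit discs. It tends to zero along the imaginary axis. Therefore
\begin{equation}\label{S}
S=I+\T\db S,\qquad |S-I|\le \frac{CK^2\ell}{\ell+d},\qquad M=SD^{\sigma_3}(I+\phi_2W)\quad\text{for }d\ge2\ell .
\end{equation}

For large $z$ between $\Upsilon$ and $\R$, this gives $M(I-W_0)=SD^{\sigma_3}(I-(1-\phi_2)W_0)\to I$. For large $z$ in the other two sectors, $\phi_2=0$ and $M\to I$. Thus $M$ yields a solution of RH problem \ref{rhp:P}. In particular, $M$ is holomorphic in $(a,b)$.

\subsection{Local estimates near $\pm z_0$}
We next remove the factors $K$ by proving
\begin{equation}\label{tw}
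|\beta^{\mp\sigma_3}M|\le C(1+d/\ell)^\epsilon\,V\qquad\text{for }\pm s\ge0 .
\end{equation}
If $z_0\le4\ell$ or $d\ge z_0/2$, then $K^2\le C(1+d/\ell)^\epsilon$, and \eqref{tw} follows from \eqref{crude}.

So let $z_0>4\ell$, and consider the upper sign; the lower one is treated in the same way. Put
\[
\psi=\varphi(2|z-z_0|/z_0),\qquad \widetilde Z=\psi\,\beta^{-\sigma_3}(M-P).
\]
Then $\widetilde Z$ has compact support, $\widetilde Z_+=\widetilde Z_-v$, and
\[
\db\widetilde Z=-\psi\beta^{-\sigma_3}\db P+(\db\psi)\beta^{-\sigma_3}(M-P).
\]
The first term is $\Boh(\ell^{-1}e^{-cd/\ell})$ by \eqref{D} and \eqref{cut}. The second is supported where $z_0/2\le d\le z_0$, and it is $\Boh(K^3\ell z_0^{-2})$ by \eqref{S}. Hence
\[
|\T\db\widetilde Z|\le\frac{C\ell}{\ell+d}+\frac{CK^3\ell}{z_0+|z|}.
\]
Since $K^3\le(z_0/\ell)^{1/2}$, this function is bounded and has $L^2(\R)$ norm at most $C\ell^{1/2}$.

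The difference $\widetilde Z-\T\db\widetilde Z$ is analytic off $\R$, bounded, and $\Boh(1/z)$ at infinity. It therefore lies in $\mathcal C(L^2)$, and it solves the problem of Lemma \ref{l:L2} with $g=(\T\db\widetilde Z)(v-I)$. Thus $|\widetilde Z|\le CV$. Together with \eqref{D} and \eqref{W}, this proves \eqref{tw}.

Combining \eqref{D}, \eqref{cut} and \eqref{tw}, we obtain
\begin{equation}\label{dS}
|\db S|_\pm\le CV\ell^{-1}e^{-cd/\ell}\qquad\text{for }\pm s>0 .
\end{equation}

\subsection{Proof of Proposition \ref{p:model}}
Insert the identity
\[
\frac1{z-\zeta}=\sum_{\mu=1}^j\frac{\varpi[z,\zeta]\,\varpi(\zeta)^{\mu-1}}{\varpi(z)^\mu}+\frac{\varpi(\zeta)^j}{\varpi(z)^j}\,\frac1{z-\zeta}
\]
into \eqref{S}. In both cases,
\[
|\varpi(\zeta)/\varpi(z)|\le C(1+d(\zeta)/\ell)^2\,\ell/d(z).
\]
In Case II this uses $|\varpi(z)|\ge z_0d(z)$ and $|\varpi(\zeta)|\le C\ell z_0(1+d(\zeta)/\ell)^2$.

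Let $\pm s\ge0$, and split the remainder integral according to the sign of $\re\zeta$. By \eqref{T} and \eqref{dS}, its $|\cdot|_\pm$ norm is at most
\begin{equation}\label{rem}
C\Big(\frac\ell d\Big)^j\Big(\frac\ell{\ell+d}+\frac{K^4\ell}{\ell+|z\pm z_0|}\Big)\le C\Big(\frac\ell d\Big)^j\Big(\frac\ell{\ell+d}\Big)^{1-\epsilon},
\end{equation}
because $|z\pm z_0|\ge\max(z_0,d)$. Far out on the imaginary axis we have $S=M^PD^{-\sigma_3}$. Comparison with \eqref{Fj} therefore shows that
\[
F_j(z)=\frac1{\pi\varpi(z)^j}\iint_\C\varpi[z,\zeta]\,\varpi(\zeta)^{j-1}\,\db S(\zeta)\,d^2\zeta,
\]
and that \eqref{rem} bounds $|S-I-F_1-\dots-F_j|_\pm$.

(a) In Case I the statement is immediate from \eqref{dS}. In Case II put $p_\pm=\ell/(z\mp z_0)$, so that $\ell z_0/\varpi=\frac12(p_+-p_-)$. For $\re\zeta>0$ write $\varpi[z,\zeta]=(z+z_0)+(\zeta-z_0)$. By \eqref{dS}, this half-plane contributes
\[
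G_1\,p_+(p_+-p_-)^{j-1}+\frac\ell{z_0}G_2\,(p_+-p_-)^j,\qquad |G_1|_++|G_2|_+\le C .
\]
Since $K^4\ell/z_0\le1$, both norms of $\frac\ell{z_0}G_2$ are bounded. So these terms have the required form. The half-plane $\re\zeta<0$ is symmetric.

(b) By \eqref{rem} with $j=0$, we have $|S|_\pm\le C$ for $\pm s\ge0$. For $d\ge2\ell$,
\[
MD^{-\sigma_3}-S=\phi_2\,SD^{\sigma_3}WD^{-\sigma_3},
\]
whose norm is at most $C(d/\ell)^\epsilon e^{-c|\eta|d/\ell^2}$ by \eqref{W} and \eqref{D}. Together with \eqref{rem}, this gives (b) for $d\ge2\ell$.

By \eqref{S}, $\beta^{\mp\sigma_3}M$ is bounded on the circle $|z\mp z_0|=2\ell$. (If the two discs overlap, then $K\le C$, and we use the boundary of their union.) The maximum principle for the entire function $M(I-W_0)$, together with \eqref{W0}, shows that it is also bounded inside. By \eqref{D}, $|MD^{-\sigma_3}|_\pm\le C(\ell/d)^\epsilon$ there. With \eqref{rem}, this gives (b) for $d\le2\ell$.

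(c) If $b=\bar a$, then $|\beta|=1$ and $D^{\pm1}$ is bounded. The preceding argument then shows that $M$ is bounded. \qed

\section{Asymptotic analysis of the RH problem for $m$}\label{s:m}

In this section $u_0$ is a Schwartz function satisfying \eqref{bounds}, and $\tau\ge1$. Then $h\le1$ and $\Lambda\le1+2\ln(1/h)$. We now write $k=s+i\eta$ and let $d$ be the distance to the nodes $\pm k_0$. We write $e_j(k)$ for $e_j(\tau k)$; it is given by the same formula with $h$ in place of $\ell$. Define
\[
w(\xi)=\min(\xi^{-\epsilon},\xi^{\epsilon-1}),\qquad \omega(\varrho)=\varrho^{-1/2}\max(\varrho/h,h/\varrho)^\epsilon .
\]
Since $d(k)\asymp d(s)+|\eta|$, direct integration gives
\begin{gather}
\int_\R|\eta|^{j-1}e_j(k)\,d\eta\le Ch^jw(d(s)/h)\qquad(j\ge1),\label{e1}\\
\int_{|\eta|\le d(s)}e_0(k)\,d\eta\le Cd(s)\,w(d(s)/h),\qquad e_0(k)\le Cw(|\eta|/h).\label{e0}
\end{gather}

\subsection{Estimates for the recursion}
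We call a function $\gamma$ on $\R$ \emph{admissible at a node $k_*$} if
\[
\int_{k_*-\varrho}^{k_*+\varrho}|\gamma|\,ds\le C\varrho\,\omega(\varrho)\qquad\text{for all }\varrho>0,
\]
with $C$ uniform in $x$, $t$ and $r$. We use three properties of this notion.
\begin{enumerate}[label=\textup{(A\arabic*)}]
\item If $\gamma$ is admissible at $k_*$, then $\int|\gamma|\,w(|s-k_*|/h)\,ds\le Ch^{1/2}$. This follows by summing over dyadic intervals, since $2\epsilon<\frac12$.
\item The function $\omega(d(s))$ is admissible at both nodes, because $\omega$ decreases and $\int_0^\varrho\omega\le C\varrho\,\omega(\varrho)$.
\item If $\|\gamma\|_2+\|\gamma\|_\infty\le C\Lambda^C$, then $\gamma$ is admissible at both nodes. For this, use the $L^\infty$ bound when $\varrho\le h^{1/2}$ and the $L^2$ bound when $\varrho\ge h^{1/2}$.
\end{enumerate}

The following lemma is proved in Appendix \ref{s:app}.

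\begin{lemma}\label{l:sharp}
There are functions $\gamma^\pm_1,\dots,\gamma^\pm_N\ge0$ on $\R$ such that every bounded holomorphic $G$ on $\Omega$ satisfies
\[
|G^\sharp|\le|G|_\pm,\qquad |\partial_s^\alpha G^\sharp|\le|G|_\pm\gamma_\alpha^\pm\qquad(1\le\alpha\le N).
\]
They have the following properties.
\begin{enumerate}
\item $\|\gamma_\alpha^\pm\|_2+\|\gamma_\alpha^\pm\|_\infty\le C\Lambda^\alpha$ for $\alpha<N$.
\item $\gamma_N^\pm$ is admissible at $\pm k_0$.
\item $\gamma_1^\pm\le\gamma\,(\Lambda+\ln^+(h/d))$ for some $\gamma$ with $\|\gamma\|_2\le C$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{l:B}
For $1\le p\le N$ we have $|U_p|\le Ch^p\Lambda^{p-1}$ and
\begin{gather}
\|B_p^{(\alpha)}\|_2+\|B_p^{(\alpha)}\|_\infty\le Ch^p\Lambda^{p+\alpha}\qquad(0\le\alpha<N-p),\label{B1}\\
|B_p^{(N-p)}(s)|\le Ch^p\omega(d(s)).\label{B2}
\end{gather}
Moreover,
\begin{equation}\label{B3}
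|B_N|\le Ch^N\Lambda^{N-1}/d,\qquad \int_\R|B_N'|\,d\cdot w(d/h)\,ds\le Ch^{N+\frac12}.
\end{equation}
\end{lemma}

\begin{proof}
We use induction on $p$. By Proposition \ref{p:model}(a), the left side of \eqref{rec} is a finite sum of terms
\[
\frac{h^pg(s)}{(s-k_1)\cdots(s-k_j)},\qquad g=h^{j-p}B_{p-j}G^\sharp,\qquad k_\mu=\varsigma_\mu k_0,\qquad |G|_{\varsigma_1}\le C,
\]
with $1\le j\le p$. By Newton's interpolation formula, such a term contributes $-h^pg[k_1,\dots,k_j,s]$ to $B_p(s)$. It contributes $h^pg[k_1,\dots,k_j]$ to the sum of the residues of $R_p$.

Put $N'=N-p+j$. Leibniz's rule, Lemma \ref{l:sharp} and the induction hypothesis give
\[
\|g^{(\alpha)}\|_\infty\le C\Lambda^{p-j+\alpha}\quad(0\le\alpha<N'),\qquad \|g^{(\alpha)}\|_2\le C\Lambda^{p-j+\alpha}\quad(1\le\alpha<N').
\]
Taking $\alpha=j-1$ proves the bound for $U_p$.

Next, $g^{(N')}$ is admissible at $k_1$. If $j=p$, this is Lemma \ref{l:sharp}(b). If $j<p$, then $N'<N$. The term in which all derivatives fall on $B_{p-j}$ is then covered by \eqref{B2} and (A2), and the other terms are covered by (A3).

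Now use the formula
\begin{equation}\label{hardy}
\partial_s^\alpha\,g[k_*,s]=\int_0^1\xi^\alpha g^{(\alpha+1)}(k_*+\xi(s-k_*))\,d\xi .
\end{equation}
By Minkowski's inequality, the right side is bounded in $L^2$ and in $L^\infty$ by twice the corresponding norm of $g^{(\alpha+1)}$. If $g^{(\alpha+1)}$ is admissible at $k_*$, the right side is at most $C\omega(|s-k_*|)\le C\omega(d(s))$, and is therefore admissible at both nodes. Applying \eqref{hardy} with $k_*=k_1,\dots,k_j$, in this order, proves \eqref{B1} and \eqref{B2}.

For $p=N$, each term of $B_N$ has the form $-h^Ng_1[k_j,s]$, where $|g_1|\le C\Lambda^{N-1}$ and $g_1'$ is admissible at $k_j$. This gives the first bound in \eqref{B3}. For the second, note that
\[
|s-k_j|\,\big|\partial_sg_1[k_j,s]\big|\le|g_1'(s)|+\big|g_1[k_j,s]\big|,
\]
and that the right side is admissible at $k_j$. Since $\xi w(\xi)$ is increasing, we may replace $d$ by $|s-k_j|$ in the integral and apply (A1).
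\end{proof}

\subsection{A first parametrix and a bound for $m$}
Let
\[
\delta(k)=\exp\Big(\frac1{2\pi i}\int_{-k_0}^{k_0}\frac{f(s')}{s'-k}\,ds'\Big),
\]
so that $|\delta|^{\pm1}\le C$. Denote by $F^\sharp(s,k)$, $F_j^\sharp(s,k)$ and $E_j^\sharp(s,k)$ the results of applying \eqref{sharp} to $MD^{-\sigma_3}$, $F_j$ and $E_j$ at $z=\tau k$. The symbol $\partial_s$ acts on the first argument only, and we set $k=s+i\eta$ after differentiating. Proposition \ref{p:model}(b) and Lemma \ref{l:sharp} give, for $\pm s\ge0$,
\begin{equation}\label{Es}
|E_j^\sharp|\le Ce_j(k),\qquad |\partial_s^\alpha E_j^\sharp|\le C\gamma_\alpha^\pm(s)e_j(k)\qquad(1\le\alpha\le N).
\end{equation}

Our first parametrix is
\[
m^{(0)}(k)=F^\sharp(s,k)\,\delta(k)^{\sigma_3}.
\]
For real $s\ne\pm k_0$ we have $\delta_\pm(s)=D_\pm(\tau s)e^{\chi(s)}$, where $D$ is evaluated at $ab=|r(s)|^2$. Hence
\begin{equation}\label{jump0}
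m^{(0)}_\pm(s)=e^{\chi(s)\sigma_3}M_\pm\big(r(s),\overline{r(s)};\tau s\big),
\end{equation}
and $m^{(0)}$ has exactly the same jump as $m$.

\begin{lemma}\label{l:apriori}
There is $t_0$ such that $\|m^{-1}\|_{L^\infty(\C)}\le C$ for all $x\in\R$ and $t\ge t_0$.
\end{lemma}

\begin{proof}
By Proposition \ref{p:model}(c), $m^{(0)}$ is uniformly bounded, and it has determinant one. For fixed $x$ and $t$, the product $m^{(0)}m^{-1}$ is bounded and continuous across $\R\setminus\{\pm k_0\}$. By \eqref{Es}, the mean of $|m^{(0)}m^{-1}-I|$ over large circles tends to zero. The Cauchy--Pompeiu formula therefore gives
\[
m^{(0)}m^{-1}=I+\T\big((\db m^{(0)})m^{-1}\big).
\]
Here $\db m^{(0)}=\frac12(\partial_sE_0^\sharp)\delta^{\sigma_3}$. By \eqref{Es}, \eqref{e0} and Lemma \ref{l:sharp}(c),
\[
|\db m^{(0)}|\le C\gamma(s)\big(\Lambda+\ln^+(h/d(s))\big)\,w(|\eta|/h).
\]
We have $\|\ln^+(h/d)\|_6\le Ch^{1/6}$. So for $k'\in\C$ with $\im k'=\eta'$, H\"older's inequality in $s$ yields
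\[
\iint\frac{|\db m^{(0)}|}{|k-k'|}\,d^2k\le C\int_\R\Big(\frac{\Lambda}{|\eta-\eta'|^{1/2}}+\frac{h^{1/6}}{|\eta-\eta'|^{2/3}}\Big)w(|\eta|/h)\,d\eta\le C\Lambda h^{1/2}\le C\tau^{-1/2}.
\]
Thus $\|m^{-1}\|_\infty\le C+C\tau^{-1/2}\|m^{-1}\|_\infty$. The norm is finite, so the lemma follows.
\end{proof}

\subsection{Final parametrix}\label{s:final}
For a function $G(s,k)$ that is smooth in $s$ and analytic in $k$, and for $j\ge1$, put
\[
\mathcal J_jG=\sum_{\alpha=0}^{j-1}\frac{(i\eta)^\alpha}{\alpha!}\,\partial_s^\alpha G(s,k),\qquad\text{so that}\qquad \db\mathcal J_jG=\frac{(i\eta)^{j-1}}{2(j-1)!}\,\partial_s^jG .
\]
With $R=I+R_1+\dots+R_N$, we define
\begin{equation}\label{mN}
m^{(N)}(k)=\Big(R(k)+\sum_{p=0}^{N-1}\mathcal J_{N-p}\big(B_pE^\sharp_{N-p}\big)+\phi_2(\tau k)B_N(s)E_0^\sharp(s,k)\Big)\delta(k)^{\sigma_3}.
\end{equation}
Each $B_p$ is extended to the order that its regularity allows. The function $B_N$ has a controlled derivative only away from the nodes, which is the reason for the cutoff $\phi_2$.

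\begin{lemma}\label{l:final}\hfill
\begin{enumerate}
\item For fixed $x$ and $t$, the function $m^{(N)}m^{-1}$ is locally bounded and continuous across $\R\setminus\{\pm k_0\}$.
\item For fixed $x$ and $t$, we have $\int_{|k|=T}|m^{(N)}-R\delta^{\sigma_3}|\,|dk|\to0$ as $T\to\infty$.
\item Uniformly in $x$ and $t$, we have $\iint_\C|\db m^{(N)}|\,d^2k\le Ch^{N+\frac12}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Put $\mathcal F_0=I$. Summing \eqref{rec} over $p$ gives $\sum_{p+j\le N}B_p\mathcal F_j=R$ on $\R$. The terms containing a positive power of $\eta$ vanish on $\R\setminus\{\pm k_0\}$. Hence
\[
m^{(N)}_\pm=(B_0+\dots+B_N)\,m^{(0)}_\pm,
\]
and $m^{(N)}$ has the same jump as $m$ by \eqref{jump0}.

It remains to prove boundedness near a node $k_*$. All functions of $s$ involved are smooth, because $r$ is a Schwartz function. The last term in \eqref{mN} is bounded by Proposition \ref{p:model}(c). So are the terms $\mathcal J_{N-p}(B_pF^\sharp)$, since $|\eta|e_0$ is bounded near $k_*$. What is left is
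\[
R-\sum_{p=0}^{N-1}\mathcal J_{N-p}B_p-\sum_{p=0}^{N-1}\sum_{j=1}^{N-p}\mathcal J_{N-p}(B_pF_j^\sharp).
\]
The first sum is bounded. Each $B_pF_j^\sharp$ is a sum of terms $g(s)\pi(k)$, where $\pi$ is rational with a pole of order at most $N-p$ at $k_*$. The function $\mathcal J_{N-p}g$ differs by $\Boh(|k-k_*|^{N-p})$ from the Taylor polynomial of $g$ of degree $N-p-1$ at $k_*$, evaluated at $k$. So $\pi\mathcal J_{N-p}g$ equals the principal part of $g\pi$ plus a bounded function. By the definition of the $R_p$, these principal parts cancel those of $R$.

(b) For $0\le\alpha<j$, the integral of $|\eta|^\alpha e_j$ over $|k|=T$ is $\Boh(T^{\epsilon-1})$. The same holds for $\phi_2|B_N|e_0$, by \eqref{B3}. Now use \eqref{Es} and \eqref{B1}.

(c) The functions $R$ and $\delta$ are analytic off $\R$. Let $p<N$, $j=N-p$ and $\pm s\ge0$. By Leibniz's rule, \eqref{Es}, \eqref{B1} and \eqref{B2},
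\[
|\partial_s^j(B_pE_j^\sharp)|\le Ch^p\,\tilde\gamma^\pm(s)\,e_j(k),
\]
where
\[
\tilde\gamma^\pm=\gamma_N^\pm\quad\text{if }p=0,\qquad \tilde\gamma^\pm=\omega(d)+\Lambda^N\sum_{\alpha=1}^j\gamma^\pm_\alpha\quad\text{if }p\ge1 .
\]
In both cases $\tilde\gamma^\pm$ is admissible at $\pm k_0$. By \eqref{e1} and (A1),
\[
\iint\big|\db\mathcal J_j(B_pE_j^\sharp)\big|\,d^2k\le Ch^{p+j}\sum_\pm\int_{\pm s\ge0}\tilde\gamma^\pm\,w(|s\mp k_0|/h)\,ds\le Ch^{N+\frac12}.
\]

The last term in \eqref{mN} is supported in $|\eta|\le d(s)$, and $|\nabla[\phi_2(\tau k)]|\le C/d(s)$. By \eqref{Es} and \eqref{e0}, it contributes at most
\[
C\sum_\pm\int_{\pm s\ge0}\big(|B_N|+d\,|B_N'|+d\,|B_N|\gamma_1^\pm\big)\,w(d/h)\,ds .
\]
The first summand is handled by \eqref{B2}, (A2) and (A1), and the second by \eqref{B3}. The third is at most $Ch^N\Lambda^{N-1}\gamma_1^\pm$. The function $\Lambda^{N-1}\gamma_1^\pm$ is admissible at $\pm k_0$, by Lemma \ref{l:sharp}(b) if $N=1$ and by (A3) if $N\ge2$. So each summand contributes $\Boh(h^{N+1/2})$.
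\end{proof}

\section{Proofs of main results}\label{s:proofs}

\subsection{Proof of Theorem \ref{t:main}}
First let $u_0$ be a Schwartz function. By Lemma \ref{l:final}(a) and Stokes' theorem,
\[
\frac1{2\pi i}\oint_{|k|=T}m^{(N)}m^{-1}\,dk=\frac1\pi\iint_{|k|<T}(\db m^{(N)})\,m^{-1}\,d^2k .
\]
By Lemma \ref{l:final}(b), the left side tends as $T\to\infty$ to the coefficient of $1/k$ in $R\delta^{\sigma_3}m^{-1}$. By \eqref{Up} and \eqref{recover}, the $(2,1)$ entry of this coefficient is $i(\sum_{p\le N}U_p-u)$. The right side is $\Boh(h^{N+1/2})$ by Lemmas \ref{l:apriori} and \ref{l:final}(c). This proves \eqref{main}. The bound for $U_p$ is in Lemma \ref{l:B}.

For general $u_0\in L^{2,N}$, choose Schwartz functions converging to $u_0$ in $L^{2,N}$. Their reflection coefficients converge in $H^N$, so they eventually satisfy \eqref{bounds} with slightly larger constants. For fixed $x$ and $t$, the values $u(x,t)$ converge by Section \ref{s:mkdv}. The values $U_p(x,t)$ converge as well, because $r$ and $\chi$ converge in $C^{N-1}$ (see Appendix \ref{s:app}). Both estimates therefore pass to the limit.

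We turn to optimality. Fix $(x,t)$ with $t\ge1$ and $y\le Y$. Fix $\psi\in C_c^\infty((1,2))$ with $\psi\ge0$ and $\int\psi=\pi$. For a small constant $\lambda>0$, put
\[
r(k)=\lambda h^{N-\frac12}\,\psi\Big(\frac{|k|-k_0}h\Big)e^{-i\theta(\tau k)} .
\]
Then $r\in C_c^\infty(\R)$ and $r(-k)=\overline{r(k)}$. On the support of $r$ we have $|\partial_k^\alpha[\theta(\tau k)]|\le Ch^{-\alpha}$ for $\alpha\ge1$. Hence
\[
\|r\|_{H^N}\le C\lambda,\qquad \|r\|_2\le C\lambda h^N,\qquad \|r\|_\infty\le C\lambda .
\]
For small $\lambda$, it follows that $r$ is the reflection coefficient of a real Schwartz function and that \eqref{bounds} holds. Since $r$ vanishes near the nodes, so does every $\mathcal F_j$. Thus all $U_p(x,t)$ are zero. On the other hand, \eqref{uint} gives
\[
u(x,t)=\lambda h^{N+\frac12}+\Boh(\lambda^3h^{2N}).
\]
Since $2N\ge N+\frac12$ and $h\le1$, this is at least $\frac\lambda2h^{N+1/2}$ when $\lambda$ is small, independently of $(x,t)$. \qed

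\subsection{Proofs of Theorems \ref{t:coef} and \ref{t:lead}}
Put $\mathcal I=ab\int_y^\infty A(y',ab)^2dy'$. The first equations in \eqref{Phi} give
\begin{equation}\label{Phi12}
(\Phi_1)_{21}=iaA,\qquad (\Phi_1)_{11}=-(\Phi_1)_{22}=-i\mathcal I,\qquad (\Phi_2)_{21}=a(A'+A\mathcal I).
\end{equation}

In Case I we have $\chi=0$ and $\mathcal F_j(s)=(\tau s)^{-j}\Phi_j(y,r(s),r(-s))$. So $B_p$ and $R_p$ are $\tau^{-p}$ times functions independent of $\tau$. The polynomial structure of $v_p$ follows from Lemma \ref{l:Phi} and \eqref{rec}.

Let dots denote $s$-derivatives of $\Phi_j(y,r(s),r(-s))$ at $s=0$. By \eqref{rec}, the residues of $\tau^pR_p$ for $p=1,2,3$ are
\begin{gather*}
\Phi_1,\qquad \dot\Phi_2-\dot\Phi_1\Phi_1,\\
\tfrac12\big(\ddot\Phi_3-\ddot\Phi_2\Phi_1+\ddot\Phi_1(\Phi_1^2-\Phi_2)\big)-\dot\Phi_1(\dot\Phi_2-\dot\Phi_1\Phi_1).
\end{gather*}
With \eqref{Phi12}, the first two give $v_1=Q$ and $v_2=r_1A'(y,\rho^2)$.

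To compute $v_3$, suppose first that $r_1=0$. The third residue is then $r_2Z_3$, where
\[
Z=\sum_{j\ge1}Z_jz^{-j}=(\partial_\rho\Phi)\Phi^{-1},\qquad \Phi=\Phi(y,\rho,\rho;z).
\]
The series $Z$ is traceless and satisfies $Z(-z)=\sigma_1Z(z)\sigma_1$, so $(Z_2)_{11}=0$. By \eqref{Phi},
\[
Z_y=\big[-\tfrac{iz}2\sigma_3+Q\sigma_1,Z\big]+(\partial_\rho Q)\sigma_1 .
\]
The $(2,1)$ entry of this equation reads $(Z_j)_{21}'=i(Z_{j+1})_{21}+2Q(Z_j)_{11}$ for $j\ge1$. Since $Z_1=\partial_\rho\Phi_1$, we obtain
\[
(Z_2)_{21}=\partial_\rho Q'+2Q\,\partial_\rho\mathcal I,\qquad (Z_3)_{21}=-i(Z_2)_{21}' .
\]
This is the formula for $v_3$ when $r_1=0$.

Now let $r_1$ be arbitrary and $\rho\neq0$. Since $v_3$ depends only on $\rho,r_1,r_2$, we may take $r$ in the Schwartz class. Put $\lambda=r_1/\rho$. By RH problem \ref{rhp:m}, the solution for $r$ at $y$ equals the solution for
\[
r(k)e^{-i\lambda k}=\rho+\Big(r_2+\frac{r_1^2}{2\rho}\Big)k^2+\Boh(k^3)
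\]
at $y+\lambda/\tau$. Apply Theorem \ref{t:main} to both solutions, expand $Q(y+\lambda/\tau)$, and compare the coefficients of $\tau^{-3}$. This gives the general formula. The case $\rho=0$ follows by continuity in $\rho$, since $Q=\rho\Ai_{2n+1}+\Boh(\rho^3)$. Theorem \ref{t:coef} is proved.

In Case II we have $D^{-1}=1+2\nu z_0/z+\Boh(z^{-2})$. By \eqref{Fj} and \eqref{Phi12},
\[
(\mathcal F_1)_{21}(s)=r(s)e^{-2\chi(s)}\,\frac{i\tau sA+A'+A\big(\mathcal I+z_0f(s)/\pi\big)}{\tau^2(s^2-k_0^2)},
\]
where $A$ and $\mathcal I$ are evaluated at $ab=|r(s)|^2$. The function $|r|$ is even and $\chi$ is odd, so $re^{-2\chi}=|r(k_0)|e^{\pm i\vartheta}$ at $s=\pm k_0$. Adding the two residues and multiplying by $-i$ proves Theorem \ref{t:lead}. \qed

\appendix
\section{Proof of Lemma \ref{l:sharp}}\label{s:app}

Put $\chi_\pm=0$ in Case I, and
\[
\chi_\pm=\chi\pm\frac f{2\pi i}\ln\frac h{k_0}
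\]
in Case II. These functions are purely imaginary. Let $G_\pm=\beta^{\mp\sigma_3}G\beta^{\pm\sigma_3}$. Since $\ell/z_0=h/k_0$, we have
\[
G^\sharp=e^{\chi_\pm\sigma_3}G_\pm(r,\bar r)\,e^{-\chi_\pm\sigma_3}.
\]
By Cauchy's estimates on polydiscs of fixed radius, every derivative of $G_\pm$ at $(r,\bar r)$ is $\Boh(|G|_\pm)$. By the chain rule we may therefore take
\[
\gamma_\alpha^\pm=C\sum_{\substack{\alpha_1+\dots+\alpha_j=\alpha\\ \alpha_\mu\ge1}}\ \prod_{\mu=1}^j\big(|r^{(\alpha_\mu)}|+|\chi_\pm^{(\alpha_\mu)}|\big).
\]
The derivatives $r^{(\alpha)}$ are bounded in $L^2$ for $\alpha\le N$, and in $L^\infty$ for $\alpha<N$. In particular $r^{(N)}$ is admissible, by the Cauchy--Schwarz inequality. In view of (A3), it remains to estimate $\chi_\pm$ in Case II.

We have $\|f\|_{H^N}\le C$ and $(\partial_s+\partial_{s'})f[s',s]=f'[s',s]$. Together with \eqref{hardy}, this identity gives
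\begin{multline*}
2\pi i\,\chi^{(\alpha)}(s)=\int_{-k_0}^{k_0}f^{(\alpha)}[s',s]\,ds'\\
-\sum_{\mu=0}^{\alpha-1}\int_0^1\xi^\mu\Big(f^{(\alpha)}(k_0+\xi(s-k_0))-f^{(\alpha)}(-k_0+\xi(s+k_0))\Big)d\xi .
\end{multline*}
The sum is bounded in $L^2$ for $\alpha\le N$, and in $L^\infty$ for $\alpha<N$.

If $\alpha<N$, then $f^{(\alpha)}\in H^1$, so
\[
|f^{(\alpha)}[s',s]|\le C\min(|s-s'|^{-1/2},|s-s'|^{-1}).
\]
Since $k_0\le z_0$ and $\ln(k_0/h)\le C\Lambda$, it follows that
\begin{equation}\label{chi1}
|\chi^{(\alpha)}|+|\chi_\pm^{(\alpha)}|\le C\Lambda\qquad(\alpha<N).
\end{equation}
The same computation shows that the linear map $f\mapsto\chi$ is bounded from $H^N$ to $C^{N-1}$.

For every $\alpha\le N$,
\[
\int_{-k_0}^{k_0}f^{(\alpha)}[s',s]\,ds'=\mathrm{p.v.}\!\int_{-k_0}^{k_0}\frac{f^{(\alpha)}(s')}{s'-s}\,ds'-f^{(\alpha)}(s)\ln\Big|\frac{s-k_0}{s+k_0}\Big| .
\]
The Hilbert transform is bounded on $L^2$. Hence there is $\gamma$ with $\|\gamma\|_2\le C$ such that
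\begin{equation}\label{chi2}
|\chi_\pm^{(\alpha)}|\le\gamma L_\pm\quad(1\le\alpha\le N),\qquad L_\pm(s)=1+\Big|\ln\Big(\frac{|s\mp k_0|}h\cdot\frac{k_0}{|s\pm k_0|}\Big)\Big| .
\end{equation}
We have $L_\pm\le C\Lambda+\ln^+(h/d)$, which proves (c). For $1\le\alpha<N$, use \eqref{chi2} where $d\ge h$ and \eqref{chi1} where $d<h$. This gives $\|\chi_\pm^{(\alpha)}\|_2\le C\Lambda$, and (a) follows.

Finally,
\[
\Big(\int_{|s\mp k_0|\le\varrho}L_\pm^2\,ds\Big)^{1/2}\le C\varrho^{1/2}\big(1+|\ln(\varrho/h)|\big).
\]
For $\varrho\le k_0$ this holds because $k_0\le|s\pm k_0|\le3k_0$ on the interval of integration. For $\varrho>k_0$ it holds because $\ln(k_0/h)\le\ln(\varrho/h)$ and $\ln|\frac{s-k_0}{s+k_0}|$ has $L^2(\R)$ norm $Ck_0^{1/2}$. By \eqref{chi2} and the Cauchy--Schwarz inequality, $\chi_\pm^{(N)}$ is admissible at $\pm k_0$. This proves (b). \qed

\begin{thebibliography}{99}

\bibitem{AS} M. J. Ablowitz and H. Segur, Asymptotic solutions of the Korteweg--de Vries equation, Stud. Appl. Math. 57 (1977), 13--44.

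\bibitem{BC} R. Beals and R. R. Coifman, Scattering and inverse scattering for first order systems, Comm. Pure Appl. Math. 37 (1984), 39--90.

\bibitem{CCG} M. Cafasso, T. Claeys and M. Girotti, Fredholm determinant solutions of the Painlev\'e II hierarchy and gap probabilities of determinantal point processes, Int. Math. Res. Not. (2021), 2437--2478.

\bibitem{CL} C. Charlier and J. Lenells, Airy and Painlev\'e asymptotics for the mKdV equation, J. Lond. Math. Soc. 101 (2020), 194--225.

\bibitem{ChL} G. Chen and J. Liu, Long-time asymptotics of the modified KdV equation in weighted Sobolev spaces, arXiv:1903.03855.

\bibitem{CFU} C. Chester, B. Friedman and F. Ursell, An extension of the method of steepest descents, Proc. Cambridge Philos. Soc. 53 (1957), 599--611.

\bibitem{DZ93} P. Deift and X. Zhou, A steepest descent method for oscillatory Riemann--Hilbert problems. Asymptotics for the MKdV equation, Ann. of Math. 137 (1993), 295--368.

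\bibitem{DZ94} P. Deift and X. Zhou, Long-time asymptotics for integrable systems. Higher order theory, Comm. Math. Phys. 165 (1994), 175--191.

\bibitem{DZ03} P. Deift and X. Zhou, Long-time asymptotics for solutions of the NLS equation with initial data in a weighted Sobolev space, Comm. Pure Appl. Math. 56 (2003), 1029--1077.

\bibitem{DMM} M. Dieng, K. D. T.-R. McLaughlin and P. D. Miller, Dispersive asymptotics for linear and integrable equations by the $\bar\partial$ steepest descent method, arXiv:1809.01222.

\bibitem{HZ} L. Huang and L. Zhang, Higher order Airy and Painlev\'e asymptotics for the mKdV hierarchy, SIAM J. Math. Anal. 54 (2022); arXiv:2111.10924.

\bibitem{JS} J. Jendrej and T. Salvi, High-order long-time asymptotics for small solutions to the one-dimensional nonlinear Schr\"odinger equation, arXiv:2602.19374.

\bibitem{KKMST} N. Kitanine, K. K. Kozlowski, J. M. Maillet, N. A. Slavnov and V. Terras, Riemann--Hilbert approach to a generalised sine kernel and applications, Comm. Math. Phys. 291 (2009), 691--761.

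\bibitem{LY} J. Liu and C. Yang, Higher order asymptotics for the nonlinear Schr\"odinger equation, arXiv:2412.08943.

\bibitem{LCG} N. Liu, M. Chen and B. Guo, Long-time asymptotic behavior of the fifth-order modified KdV equation in low regularity spaces, arXiv:1912.05342.

\bibitem{MM} K. T.-R. McLaughlin and P. D. Miller, The $\bar\partial$ steepest descent method and the asymptotic behavior of polynomials orthogonal on the unit circle with fixed and exponentially varying nonanalytic weights, Int. Math. Res. Pap. (2006), Art. ID 48673.

\bibitem{Ok} M. Okamoto, Asymptotic behavior of solutions to a higher-order KdV-type equation with critical nonlinearity, arXiv:1805.12367.

\bibitem{WM} F. Wang and W.-X. Ma, A $\bar\partial$-steepest descent method for oscillatory Riemann--Hilbert problems, arXiv:2011.14205.

\bibitem{Zhou} X. Zhou, $L^2$-Sobolev space bijectivity of the scattering and inverse scattering transforms, Comm. Pure Appl. Math. 51 (1998), 697--731.

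\end{thebibliography}

\end{document}
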